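\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\defproblem}[3]{\begin{center}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\par\smallskip\textbf{Input:} #2\par\smallskip\textbf{Output:} #3
\end{minipage}}\end{center}}
\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\tilde{\mathcal{O}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ta}{\mathtt{a}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Cuts}{Cuts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
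\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Elastic-Degenerate String Intersection:\\
Faster Algorithms and Tight Combinatorial Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elastic-degenerate (ED) string lists $n$ sets of strings of total size $N$, and it
generates every string obtained by picking one element from each set and concatenating
the picks. In \textsc{ED String Intersection} (EDSI) we must decide whether two ED
strings, with parameters $n_1,N_1$ and $n_2,N_2$, generate a common string. Gabory et
al.\ solved EDSI in $\ctO(N_1^{\omega-1}n_2+N_2^{\omega-1}n_1)$ time, where $\omega$ is
the matrix multiplication exponent, and gave a conditional lower bound with exponent
$1.2$ for combinatorial algorithms. They asked whether either bound can be improved. We
improve both, and we close the gap for combinatorial algorithms. We obtain:
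\begin{itemize}
\item An $\ctO\big(N_1n_2(N_2/n_2)^{\gamma}+N_2n_1(N_1/n_1)^{\gamma}\big)$-time algorithm
with $\gamma=1-2/\omega$, or with $\gamma=0.094$ using rectangular matrix multiplication.
The latter is within $\ctO(N_1^{1.094}n_2+N_2^{1.094}n_1)$, whereas the recent bound
$\omega\le 9/4$ gives exponent $1.25$ for the earlier algorithm.
\item A combinatorial algorithm running in
$\ctO\big(N_1N_2^{1/3}\min(n_2,N_1)^{2/3}+N_2N_1^{1/3}\min(n_1,N_2)^{2/3}\big)$ time.
\item A matching lower bound, under the combinatorial $k$-Clique conjecture, for every
polynomial relation between the four parameters. For bounded $n_1$ and $n_2$, the optimal
combinatorial exponent is thus $4/3$.
\end{itemize}
The same tools reduce the time for matching a length-$M$ pattern in an ED text from
$\ctO(nM^{\omega-1}+N)$ to $\ctO(nM^{\omega/2}+N)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A collection of similar DNA sequences can be stored by writing their shared parts once
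and listing the alternatives wherever they differ. Elastic-degenerate strings formalize
this representation of a pangenome. Gabory, Mwaniki, Pisanti, Pissis, Radoszewski,
Sweering and Zuba~\cite{GMP} began the study of comparing two such objects. Their central
problem is to decide whether some sequence is represented by both, and its complexity is
the subject of this paper.

We first fix notation. A \emph{cut} of a string $S$ is an integer in $[0,|S|]$. For cuts
$x\le y$ we write $S(x\dd y]=S[x+1]\cdots S[y]$. A string $S$ \emph{occurs at cut $x$} of
$P$ if $P(x\dd x+|S|]=S$. The empty string is $\varepsilon$, and $\per(S)$ is the smallest
period of $S$. The size of a set $\cS$ of strings is $\|\cS\|=\sum_{S\in\cS}\max(1,|S|)$.
An \emph{elastic-degenerate (ED) string} $T=T[1]\cdots T[n]$ consists of nonempty finite
sets of strings, which we call \emph{segments}. It has \emph{length} $n$,
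\emph{cardinality} $m=\sum_i|T[i]|$ and \emph{size} $N=\sum_i\|T[i]\|$. Its
\emph{language} $\cL(T)$ consists of all strings $S_1\cdots S_n$ with $S_i\in T[i]$.

\defproblem{ED String Intersection (EDSI)}{ED strings $T_1,T_2$ with lengths $n_1,n_2$,
cardinalities $m_1,m_2$ and sizes $N_1,N_2$.}{Whether $\cL(T_1)\cap\cL(T_2)\ne\emptyset$.}

All our algorithms are deterministic and run on the word RAM. The notation $\ctO$ hides
polylogarithmic factors. By $\omega\in[2,3]$ we denote any constant for which $p\times p$
matrices can be multiplied in $\ctO(p^\omega)$ time; every value above $9/4$
qualifies~\cite{OpenAI}. As in~\cite{BGL,GMP}, \emph{combinatorial} is an informal term
for algorithms that avoid fast matrix multiplication. Fast polynomial arithmetic is
allowed, and we use it.

Gabory et al.~\cite{GMP} solve EDSI combinatorially in $\cO(N_1m_2+N_2m_1)$ time, and
with fast matrix multiplication in $\ctO(N_1^{\omega-1}n_2+N_2^{\omega-1}n_1)$ time. Under
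the Boolean Matrix Multiplication (BMM) conjecture, they exclude combinatorial time
$\cO((N_1+N_2)^{1.2-\epsilon}f(n_1,n_2))$. Their first two open questions ask for an
exponent below $\omega-1$ and for a stronger combinatorial lower bound. To our knowledge,
neither has been answered before.

\subparagraph{Our Results} Let
\begin{equation}\label{eq:Phi}
\Phi=N_1N_2^{1/3}\min(n_2,N_1)^{2/3}+N_2N_1^{1/3}\min(n_1,N_2)^{2/3}.
\end{equation}
\begin{enumerate}
\item In Section~\ref{sec:lb}, we prove that combinatorial algorithms cannot beat $\Phi$
by a polynomial factor in any parameter regime, unless the combinatorial $k$-Clique
conjecture fails (Theorem~\ref{thm:lb}). For bounded lengths the lower bound has exponent
$4/3$ and needs only $k=4$. This assumption is stronger than the BMM conjecture.
\item In Section~\ref{sec:general}, we solve EDSI in time
\[\ctO\big(N_1n_2(N_2/n_2)^{\gamma}+N_2n_1(N_1/n_1)^{\gamma}\big)
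\subseteq\ctO\big(N_1^{1+\gamma}n_2+N_2^{1+\gamma}n_1\big),\]
both for $\gamma=1-2/\omega$ and for any $\gamma>(4\sqrt2-5)/7\approx0.0938$
(Theorem~\ref{thm:main}). The first choice lowers the exponent $\omega-1$ by
$(\omega-1)(\omega-2)/\omega$, which is positive for every $\omega>2$. We also give a
combinatorial $\ctO(N_1\sqrt{n_2m_2}+N_2\sqrt{n_1m_1})$-time algorithm.
\item In Section~\ref{sec:comb}, we give a combinatorial $\ctO(\Phi)$-time algorithm for
all values of the parameters (Theorem~\ref{thm:comb}). It matches the lower bound.
\item In Section~\ref{sec:edsm}, we show how to find a length-$M$ pattern in an ED text
on-line in $\ctO(nM^{\omega/2}+N)$ time.
\end{enumerate}
We do not determine the optimal exponent for unrestricted algorithms.
Section~\ref{sec:open} describes the remaining gap.

\subparagraph{Related Work} The faster algorithm of~\cite{GMP} repeatedly solves the
\textsc{Active Prefixes} problem, which comes from ED string matching~\cite{Grossi}. For a
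string of length $M$ and a dictionary of size $N$, Aoyama et al.~\cite{Aoyama} solve it in
$\ctO(M^{1.5}+N)$ time, and Bernardini et al.~\cite{BGPPR} in $\ctO(M^{\omega-1}+N)$ time.
We keep the dynamic program of~\cite{GMP}. From~\cite{BGPPR} we take the route from
strings to matrices: anchors and heavy paths for aperiodic strings, and polynomials for
periodic ones. Our gain comes from tracking the sparsity of these matrices together with
the number of vectors they act on. A matrix needs fast multiplication only if it has many
nonzero entries \emph{and} acts on many vectors, and then its dimension must be small.

The exponent $1/3$ first appeared in the work of Bringmann, Gr{\o}nlund and
Larsen~\cite{BGL} on \textsc{Word Break}. They gave an $\ctO(MN^{1/3}+N)$-time algorithm
and a matching combinatorial lower bound from $k$-Clique. Our reduction adapts their
gadget, which stores a vertex as an offset in the text. In Section~\ref{sec:comb} we reach
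their running time for a variant in which words must be used in a prescribed order.

Angrick et al.~\cite{ABGPY} recently classified the related problem of matching a standard
pattern in a block graph by the number of blocks. Gabory et al.\ also prove a quadratic
lower bound for EDSI from Orthogonal Vectors, and hence from the Strong Exponential-Time
Hypothesis. Refutations of the latter have since been announced (see~\cite{Chukhin} for an
account). We use neither hypothesis.

\section{Conditional Lower Bounds}\label{sec:lb}

Our bounds rest on the following conjecture.

\begin{conjecture}[Combinatorial $k$-Clique; see~\cite{ABV,BGL}]\label{conj}
For all $k\ge3$ and $\epsilon>0$, no combinatorial algorithm decides in
$\cO(D^{k-\epsilon})$ time whether a graph on $D$ vertices has a $k$-clique.
\end{conjecture}

\subsection{A Reduction from Clique}

We split the clique into four parts. The first selects a gadget of $T_1$, the second
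selects a string of $T_2$, and the other two are stored as offsets in that string.

\begin{theorem}\label{thm:red}
Fix integers $\alpha,\lambda\ge0$ and $\beta\ge1$, and let $k=\alpha+\beta+2\lambda$. From
a graph $G$ on $D$ vertices we can construct ED strings $T_1,T_2$ over a binary alphabet
such that:
\begin{itemize}
\item $n_1\le(2\beta+1)D^\alpha$ and
$N_1=\cO((D^{\alpha+3\lambda}+D^{\alpha+2\lambda+1})\log D)$;
\item $n_2\le2\alpha+1$ and $N_2=\cO((D^{\beta+\lambda}+D^{\alpha+1})\log D)$; and
\item $\cL(T_1)\cap\cL(T_2)\neq\emptyset$ if and only if $G$ has a $k$-clique.
\end{itemize}
The construction is combinatorial and takes time linear in the two size bounds.
\end{theorem}
\begin{proof}
Let $V$ be the vertex set. We use the alphabet $V\cup\{\ta,\$,\#\}$ and call every letter
other than $\ta$ a \emph{marker}. At the end we replace the letters by distinct binary
strings of equal length $\cO(\log D)$, which preserves the answer.

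A tuple of vertices is a \emph{clique} if its entries are distinct and pairwise adjacent.
Juxtaposition denotes concatenation of tuples. We may assume that $G$ has a
$\beta$-clique, as otherwise we output a trivial NO-instance. Let $\ell=D^\lambda$ and
$r=2\beta+1$, and enumerate $V^\lambda$ as $B_1,\ldots,B_\ell$. Let $\mathcal P$ contain,
for every clique $J=(v_1,\ldots,v_\beta)$, the string
\[P_J=v_1\ta^\ell\,v_2\ta^\ell\cdots v_\beta\ta^\ell\;\$\;
\ta^\ell v_1\,\ta^\ell v_2\cdots\ta^\ell v_\beta .\]
For $I\in V^\alpha$, let $E_I=\{(v,b): IB_bv\text{ is a clique}\}$ and define
\begin{align*}
F_I&=\{v\ta^b:(v,b)\in E_I\}, & H_I&=\{\ta^{\ell-b}v\ta^b:(v,b)\in E_I\},\\
F'_I&=\{\ta^{\ell-b}v:(v,b)\in E_I\}, &
C_I&=\{\ta^{\ell-b}\$\ta^c: IB_bB_c\text{ is a clique}\}.
\end{align*}
The gadget of $I$ is the sequence of $r$ sets
$G_I=F_I\,H_I^{\beta-1}\,C_I\,H_I^{\beta-1}\,F'_I$.

We claim that $P_J\in\cL(G_I)$ if and only if $IJB_bB_c$ is a clique for some $b,c$. Each
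string in $G_I$ has exactly one marker, so the $u$th set must supply the $u$th marker of
$P_J$. Consecutive markers of $P_J$ have exactly $\ell$ letters between them. Hence, if
$\ta^{\ell-b}\$\ta^c$ is picked from $C_I$, all earlier picks have index $b$ and all later
picks have index $c$. These picks are available precisely when $IB_bB_c$ is a clique and
both $IB_bv$ and $IB_cv$ are cliques for every $v$ in $J$. As $J$ is a clique, the claim
follows.

To get $T_1$, we concatenate all gadgets and add the one-letter string $\#$ to every set.
We put
\[T_2=Z\cdot\mathcal P\cdot Z,\qquad\text{where}\quad
Z=\prod_{u=0}^{\alpha-1}\{\#^{ryD^u}:y\in[0,D)\}.\]
The ED string $Z$ has size $\cO(D^{\alpha+1})$ and language
$\{\#^{rx}:x\in[0,D^\alpha)\}$. Each gadget has $\cO(\ell^2+D\ell)$ strings of length
$\cO(\ell)$, and $\|\mathcal P\|=\cO(D^\beta\ell)$. This gives the size bounds. Every
candidate string is tested in constant time, which gives the time bound.

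If $IJB_bB_c$ is a clique and $x$ gadgets precede $G_I$, then
$\#^{rx}P_J\#^{r(D^\alpha-1-x)}$ lies in both languages. Conversely, a common string has
the form $\#^{rx}P_J\#^{rx'}$, and its $u$th marker is supplied by $T_1[u]$. So the $r$
markers of $P_J$ come from the segments of a single gadget $G_I$, and all other segments
contribute the string $\#$. Thus $P_J\in\cL(G_I)$, and $G$ has a $k$-clique.
\end{proof}

\begin{example}
Let $(\alpha,\beta,\lambda)=(0,1,1)$ and $D=3$. The factorization
$P_{(v)}=v\ta\cdot\ta\ta\$\ta\ta\cdot\ta v$ has $b=1$ and $c=2$. The gadget offers these
three factors exactly when $v$, $B_1$ and $B_2$ form a triangle.
\end{example}

The choice $(\alpha,\beta,\lambda)=(0,2,1)$ gives $k=4$, $n_1\le5$, $n_2=1$,
$m_1,m_2=\cO(D^2)$ and $N_1,N_2=\ctO(D^3)$. This has the following consequence.

\begin{corollary}\label{cor:four}
Assume Conjecture~\ref{conj} for $k=4$. For every $\epsilon>0$ and every function $f$,
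EDSI over a binary alphabet has no combinatorial algorithm with running time
$\cO((N_1+N_2)^{4/3-\epsilon}f(n_1,n_2))$ or
$\cO((N_1+N_2)(m_1+m_2)^{1/2-\epsilon}f(n_1,n_2))$.
\end{corollary}

\subsection{Lower Bounds for All Parameter Regimes}

A \emph{regime} is a choice of reals $\mu_1,\mu_2>0$ and $\nu_i\in[0,\mu_i]$. Its
\emph{exponent} is the number $\phi$ for which substituting $N_i=x^{\mu_i}$ and
$n_i=x^{\nu_i}$ in~\eqref{eq:Phi} gives $\Phi=\Theta(x^\phi)$ as $x\to\infty$.

\begin{theorem}\label{thm:lb}
Assume Conjecture~\ref{conj}. For every regime and every $\epsilon>0$ there is a constant
$C$ such that no combinatorial algorithm solves, in $\cO(x^{\phi-\epsilon})$ time, all
binary EDSI instances with $N_i\le Cx^{\mu_i}$ and $n_i\le Cx^{\nu_i}$ for $i=1,2$.
\end{theorem}
\begin{proof}
The two terms of~\eqref{eq:Phi} show that $\phi>\mu_1$ and $\phi>\mu_2$. By symmetry,
assume that the second term attains $\phi$. With $\nu=\min(\nu_1,\mu_2)$ and
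$z=(\mu_1-\nu)/3\ge0$ we then have $\phi=\mu_2+\nu+z$. From $\phi>\mu_1=\nu+3z$ we get
$\mu_2>2z$. For a large integer $q$, apply Theorem~\ref{thm:red} with
\[\alpha=\lfloor q\nu\rfloor,\qquad\lambda=\lfloor qz\rfloor,\qquad
\beta=\lfloor q(\mu_2-z)\rfloor\ge1.\]
Then $k>q\phi-4$, $n_1=\cO(D^{q\nu_1})$, $n_2=\cO(1)$ and $N_i=\cO(D^{q\mu_i+2})$. The
bound on $N_2$ uses $\nu\le\mu_2$.

Let $c=2/\min(\mu_1,\mu_2)$ and $x=D^{q+c}$. The instance satisfies the constraints in the
statement for some $C$ that depends on $q$ but not on $D$. Building it and running the
presumed algorithm detects a $k$-clique in time
\[\cO\big(D^{q\max(\mu_1,\mu_2)+2}+D^{(q+c)(\phi-\epsilon)}\big).\]
For large enough $q$, both exponents are at most $q\phi-5<k-1$.
\end{proof}

\section{EDSI: General Case}\label{sec:general}

We freely use standard near-linear-time tools for suffix trees, periods, smallest
rotations and longest common prefix (LCP) queries~\cite{CHL}. We write
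$N_{1,i}=\|T_1[i]\|$ and $N_{2,j}=\|T_2[j]\|$.

\subsection{Reduction to Active Prefixes}\label{sec:dp}

This subsection restates the reachability computation of~\cite{GMP} as a recurrence. For
a set $\cS$ of strings, let $\Cuts(\cS)=\{(S,x):S\in\cS,\ x\in[0,|S|]\}$. This set has at
most $2\|\cS\|$ elements. For $X\subseteq\Cuts(\cR)$ we define its \emph{extension} and
its \emph{overlap}:
\begin{align*}
\ext(X,\cS)&=\{(R,y)\in\Cuts(\cR): R(x\dd y]\in\cS\text{ for some }x\le y
\text{ with }(R,x)\in X\},\\
\ov(X,\cS)&=\{(S,y)\in\Cuts(\cS): S(0\dd y]=R(x\dd|R|]\text{ for some }(R,x)\in X\}.
\end{align*}
Let $L_i$ and $L'_j$ be the languages of the first $i$ segments of $T_1$ and of the first
$j$ segments of $T_2$, with $L_0=L'_0=\{\varepsilon\}$. Put
\begin{align*}
X_{i,j}&=\{(S,x)\in\Cuts(T_1[i]): w\,S(0\dd x]\in L'_j\text{ for some }w\in L_{i-1}\}
&&(i\ge1,\ j\ge0),\\
Y_{i,j}&=\{(R,y)\in\Cuts(T_2[j]): w'R(0\dd y]\in L_i\text{ for some }w'\in L'_{j-1}\}
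&&(i\ge0,\ j\ge1).
\end{align*}
The languages intersect if and only if $X_{n_1,n_2}$ contains a pair $(S,|S|)$. The set
$X_{i,0}$ equals $\{(S,0):S\in T_1[i]\}$ if all segments before $T_1[i]$ contain
$\varepsilon$, and it is empty otherwise. The sets $Y_{0,j}$ are symmetric.

\begin{lemma}\label{lem:rec}
For all $i,j\ge1$,
\begin{align*}
X_{i,j}&=\ext(X_{i,j-1},T_2[j])\cup\ov(Y_{i-1,j},T_1[i]),\\
Y_{i,j}&=\ext(Y_{i-1,j},T_1[i])\cup\ov(X_{i,j-1},T_2[j]).
\end{align*}
\end{lemma}
\begin{proof}
We have $(S,x)\in X_{i,j}$ if and only if $wS(0\dd x]=w'R$ for some $w\in L_{i-1}$,
$w'\in L'_{j-1}$ and $R\in T_2[j]$. When $|w|\le|w'|$, this equality says that
$w'=wS(0\dd x']$ and $R=S(x'\dd x]$ for some $x'$, which is the extension. When
$|w|\ge|w'|$, it says that $w=w'R(0\dd y]$ and $S(0\dd x]=R(y\dd|R|]$ for some $y$, which
is the overlap. The second identity is symmetric.
\end{proof}

Overlaps are easy to compute. We sort all prefixes and suffixes of the input strings once,
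in $\ctO(N_1+N_2)$ time using LCP queries. We then give them integer \emph{names} that are
equal exactly for equal strings. Both overlaps for a pair $(i,j)$ can now be found in
$\ctO(N_{1,i}+N_{2,j})$ time by sorting names. Extensions lead to the following problem.

\defproblem{Active Prefixes (AP)}{A string $P$ of length $M\ge1$, a set $W$ of cuts of
$P$, and a set $\cS$ of $m$ strings with $\|\cS\|=N$.}{All cuts $x+|S|$ such that
$x\in W$, $S\in\cS$, and $S$ occurs at cut $x$ of $P$.}

To compute $\ext(X,\cS)$ for $X\subseteq\Cuts(\cR)$, let $P$ be the concatenation of the
strings of $\cR$, each followed by a separator from outside the alphabet, and let $W$
correspond to $X$. Then $M\le2\|\cR\|$.

\subsection{Describing Occurrences by Windows}\label{sec:windows}

We need a fact on periods, and the synchronizing sets of Kempa and Kociumaka.

\begin{fact}\label{fact:per}
If $Y$ is a substring of $X$ and $|Y|\ge2\per(X)$, then $\per(Y)=\per(X)$.
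\end{fact}
\begin{proof}
Let $p=\per(X)$. Then $\per(Y)\le p$, so $\per(Y)$ divides $p$ by the periodicity
lemma~\cite{FW}. As $Y$ contains $p$ consecutive letters of $X$, the number $\per(Y)$ is
also a period of $X$.
\end{proof}

\begin{lemma}[\cite{KK}]\label{lem:sync}
Given a string $P$ of length $M$ and an integer $\tau\in[1,M/2]$, one can compute in
$\ctO(M)$ time a set $\mathcal A\subseteq[0,M-2\tau]$ of $\cO(M/\tau)$ cuts such that:
\begin{enumerate}
\item[(i)] if $P(x\dd x+2\tau]=P(y\dd y+2\tau]$, then $x\in\mathcal A$ if and only if
$y\in\mathcal A$;
\item[(ii)] for $x\in[0,M-3\tau+1]$, the set $\mathcal A\cap[x,x+\tau)$ is empty if and
only if $\per(P(x\dd x+3\tau-1])\le\tau/3$.
\end{enumerate}
\end{lemma}

The next lemma puts the case analysis of~\cite{BGPPR} into a single form, which serves
both this section and the next.

\begin{lemma}\label{lem:windows}
Let $P$ have length $M$, let $\tau\ge1$ be an integer, and let $\cS$ be a set of $m$
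substrings of $P$ with lengths in $[3\tau,6\tau)$. In $\ctO(M+m\tau)$ time we can
partition $\cS$ into groups and compute, for each group,
\begin{itemize}
\item a modulus $p\in[1,13\tau]$, and a residue $r_S\in[0,p)$ for each of its strings $S$;
\item a list of \emph{windows} $(u,v,c)$, where $u\le v\le u+13\tau$ are cuts of $P$ and
$c\in(u-p,u]$ is an integer.
\end{itemize}
There are $\ctO(M/\tau)$ windows in total. A string $S\in\cS$ occurs at cut $x$ if and
only if some window of its group satisfies
\begin{equation}\label{eq:window}
u\le x,\qquad x+|S|\le v,\qquad x\equiv c+r_S\pmod p.
\end{equation}
\end{lemma}
\begin{proof}
Only the classes of $c$ and $r_S$ modulo $p$ matter, so we move them into the stated
ranges at the end.

\emph{Strings with $\per(S)\le\tau/3$.} The \emph{root} of a string $X$ is the smallest
rotation of $X(0\dd\per(X)]$. It is primitive, that is, different from its other
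rotations. We group the strings by root. The group with root $Q$ has modulus $p=|Q|$, and
$r_S$ is the cut in $[0,p)$ at which $S$ occurs in $Q^\infty=QQQ\cdots$.

Consider each block $P(j\tau\dd(j+1)\tau]$ whose root is the root $Q$ of a group. Extend
it in both directions for as long as the period $|Q|$ persists, but by at most $6\tau$
letters on each side. Let $P(u\dd v]$ be the result, and choose $c$ so that $P(u\dd v]$
occurs at cut $u-c$ of $Q^\infty$. Add $(u,v,c)$ to the group. Each block takes
$\ctO(\tau)$ time and creates at most one window.

Since $Q$ is primitive and $|S|\ge p$, the occurrences of $S$ inside $P(u\dd v]$ are
exactly those given by~\eqref{eq:window}. Conversely, every occurrence of $S$ contains a
whole block. By Fact~\ref{fact:per}, this block has smallest period $p$, and hence root
$Q$. The occurrence has period $p$ and length below $6\tau$, so it lies inside the window
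of that block.

\emph{Strings with $\per(S)>\tau/3$.} Such a string has a fragment of length $3\tau-1$
whose smallest period exceeds $\tau/3$. Otherwise, Fact~\ref{fact:per}, applied to the
overlaps of consecutive fragments, would show that all these fragments have the same
smallest period, and this would be a period of $S$.

Compute $\mathcal A$ by Lemma~\ref{lem:sync} and take one occurrence of $S$. By~(ii),
there is a cut $c\in\mathcal A$ such that $P(c\dd c+2\tau]$ lies inside this occurrence.
Split $S=U_SV_S$ at $c$. By~(i), we have $x+|U_S|\in\mathcal A$ for \emph{every} cut $x$
at which $S$ occurs.

Build the uncompacted trie of the reversed strings $U_S$ and the uncompacted trie of the
strings $V_S$. Decompose both into heavy paths~\cite{ST}, so that any path from the root
meets $\cO(\log(m\tau+1))$ heavy paths, each in an initial part. We group the strings $S$
by the pair $(\pi,\pi')$ of heavy paths that contain the nodes of $U_S$ and $V_S$. We set
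$p=13\tau$ and $r_S=-|U_S|$.

For each $c\in\mathcal A$, descend as far as possible in the first trie by reading $P$
leftwards from $c$, and in the second trie by reading $P$ rightwards from $c$. For each
group $(\pi,\pi')$ whose two paths are both visited, let $d$ and $d'$ be the depths of the
last visited nodes on $\pi$ and $\pi'$. Add the window $(c-d,c+d',c)$ to this group. Each
$c$ takes $\ctO(\tau)$ time and creates polylogarithmically many windows.

A string $S$ of group $(\pi,\pi')$ occurs at $c-|U_S|$ exactly when both its nodes are
visited. This holds exactly when the window is created and $|U_S|\le d$, $|V_S|\le d'$.
Finally, $d,d'<6\tau$, so the only cut in the window that can satisfy the congruence
in~\eqref{eq:window} is $x=c-|U_S|$.
\end{proof}

For a group with modulus $p$, let $e=\lceil13\tau/p\rceil+1=\cO(\tau/p)$, and write
$r_S+|S|=s_Sp+r'_S$ with $r'_S\in[0,p)$. The lemma says that the occurrences of $S$,
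viewed as moves from their first to their last cut, are exactly the moves
\begin{equation}\label{eq:move}
c+hp+r_S\ \longrightarrow\ c+(h+s_S)p+r'_S
\end{equation}
with both ends in $[u,v]$, taken over all windows $(u,v,c)$ of the group. Here
$h,s_S\in[0,e]$.

\subsection{Sparse Matrix Products}

The algebraic part of the algorithm is the following problem.

\defproblem{Sparse--Dense Product (SDP)}{A $p\times p$ zero-one matrix $A$, given as a
list of at most $t$ ones, and a $p\times t$ zero-one matrix $B$.}{The integer product
$AB$.}

We call $\gamma\in[0,1]$ \emph{feasible} if SDP can be solved in $\ctO((pt)^{1+\gamma})$
time for all $p,t\ge1$.

\begin{lemma}\label{lem:feasible}
The value $1/3$ is feasible by a combinatorial algorithm. The value $1-2/\omega$ is
feasible, and so is every $\gamma\le1$ with $\gamma>(4\sqrt2-5)/7$.
\end{lemma}
\begin{proof}
Suppose that $K\ge1$ and that a $p\times p$ matrix can be multiplied by a
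$p\times\lceil p^K\rceil$ matrix in $\ctO(p^{2K})$ time. We show that
$\gamma=(K-1)/(K+1)$ is feasible. If $t\le p^K$, we process the ones of $A$ separately, in
$\cO(pt+t^2)$ time. Otherwise we split $B$ into $\cO(t/p^K)$ batches of columns and spend
$\ctO(tp^K)$ time. In both cases the time is $\ctO(pt(1+\Delta))$, where
$\Delta=\min(t/p,\,p^{K-1})$. Now
\[\Delta^{K+1}\le(t/p)^{K-1}\,(p^{K-1})^2=(pt)^{K-1},\]
so $\Delta\le(pt)^\gamma$.

Schoolbook multiplication allows $K=2$, which gives $\gamma=1/3$. Splitting into square
products takes $\ctO(p^{K-1+\omega})$ time. This allows $K=\omega-1$, which gives
$\gamma=1-2/\omega$.

Finally, Uzna\'nski~\cite[Corollary~1.2]{Uzn} shows that, in characteristic zero, the
rectangular exponent $\omega(1,1,K)=\omega(1,K,1)$ is at most $1+K+1/(4K)$ for $K\ge1/2$.
This is less than $2K$ whenever $K>K_0=(1+\sqrt2)/2$, and
$(K_0-1)/(K_0+1)=(4\sqrt2-5)/7$. The multiplication algorithm recursively applies a fixed
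rational bilinear identity. After clearing denominators, all numbers have $\cO(\log p)$
bits, so the bound also holds on the word RAM.
\end{proof}

\begin{theorem}\label{thm:AP}
Let $\gamma$ be feasible and let $\delta=(\omega-2)/(\omega-1)$. AP can be solved in each
of the following times:
\begin{enumerate}
\item[(a)] $\ctO\big((M+N)\min(M,N)^\gamma\big)$;
\item[(b)] $\ctO\big(N+M\min(M^{\omega/2-1},\,m^{\delta},\,N^{1-2/\omega})\big)$.
\end{enumerate}
The algorithms are combinatorial for $\gamma=1/3$ and for $\omega=3$, respectively.
\end{theorem}
\begin{proof}
We discard the strings that do not occur in $P$, and we handle those of length at most $2$
directly. This takes $\ctO(M+N)$ time. The others fall into logarithmically many length
classes $[3\tau,6\tau)$, where $\tau$ is a power of two. Fix a class and apply
Lemma~\ref{lem:windows}. If group $g$ has $m_g\ge1$ strings and $t_g\ge1$ windows, then
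\begin{equation}\label{eq:budget}
\sum_g\tau m_g\le N,\qquad\sum_g\tau t_g=\ctO(M).
\end{equation}

Fix a group $g$ with modulus $p$. Define a $p\times p$ matrix $A$ and a $p\times t_g$
matrix $B$ over $\mathbb Z[z]$ as follows, where $w=(u,v,c)$ ranges over the windows and
$S$ over the strings of $g$:
\[A[r',r]=\sum_{S:\ r_S=r,\ r'_S=r'}z^{s_S},\qquad
B[r,w]=\sum_{h:\ c+hp+r\,\in\,W\cap[u,v]}z^h .\]
By~\eqref{eq:move}, the group contributes exactly the cuts $c+hp+r'\le v$ for which $z^h$
has a nonzero coefficient in $(AB)[r',w]$.

The matrix $A$ has at most $m_g$ nonzero entries, and we store only those. The entries of
$AB$ have degree at most $2e$ and coefficients in $[0,m]$. It is therefore enough to
compute $AB$ modulo a prime larger than $m$ and $2e$. One prime of magnitude $\cO(M+N)$,
found by a sieve, serves all groups. We evaluate $A$ and $B$ at $2e+1$ points, multiply at
each point, and interpolate. Evaluation and interpolation take $\ctO(e)$ time per
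polynomial~\cite[Chapter~10]{GG}, and hence $\ctO(\tau(m_g+t_g))$ time for the group.
After splitting the values into bits, the remaining task is to compute
\begin{quote}
$\ctO(\tau/p)$ products of a $p\times p$ zero-one matrix with at most $m_g$ ones by a
$p\times t_g$ zero-one matrix.
\end{quote}

(a) Let $t=\min(m_g,t_g)$. By splitting the ones of the left factor or the columns of the
right factor, each product becomes $\cO((m_g+t_g)/t)$ instances of SDP. The group thus
costs
\[\ctO\Big(\frac\tau p\cdot\frac{m_g+t_g}{t}\cdot(pt)^{1+\gamma}\Big)
=\ctO\big(\tau(m_g+t_g)(pt)^\gamma\big).\]
Since $p\le13\tau$, we have $pt=\ctO(\min(M,N))$ by~\eqref{eq:budget}. Summing over the
groups proves~(a).

(b) One product can be computed directly in $\cO((m_g+p)t_g)$ time. If $t_g\le p$, the
group therefore costs $\ctO(\tau(m_g+t_g))$. If $t_g>p$, we can instead use $\cO(t_g/p)$
square products, in $\ctO(t_gp^{\omega-1})$ time. With the better of the two methods, the
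products of the group cost $\ctO(\tau t_g(1+\Delta))$, where
$\Delta=\min(m_g/p,\,p^{\omega-2})$. As $p^2<pt_g=\ctO(M)$, we have
$\Delta=\ctO(M^{\omega/2-1})$. Moreover,
\[\Delta^{\omega-1}\le(m_g/p)^{\omega-2}p^{\omega-2}\le m^{\omega-2},\qquad
\Delta^{\omega}\le(m_g/p)^{\omega-2}p^{2(\omega-2)}=(pm_g)^{\omega-2}=\cO(N^{\omega-2}).\]
Summing over the groups with~\eqref{eq:budget} proves~(b).
\end{proof}

The exponent in~(a) cannot be lowered without a faster algorithm for the Boolean version
of SDP. This follows from the gadget that Bernardini et al.~\cite{BGPPR} use for dense
matrices.

\begin{proposition}\label{prop:converse}
If AP can be solved in $\ctO((M+N)^{1+\gamma})$ time for some $\gamma\ge0$, then the
positions of the nonzero entries of $AB$ in SDP can be found in $\ctO((pt)^{1+\gamma})$
time.
\end{proposition}
\begin{proof}
Index the rows by $[1,p]$. Take $P=(\ta^p\$\ta^p)^t$ and
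$\cS=\{\ta^b\$\ta^c:A[c,b]=1\}$, so that $M,N=\cO(pt)$. Put the cut $b$ letters before the
$s$th $\$$ into $W$ whenever $B[b,s]=1$. The cut $c$ letters after the $s$th $\$$ is then
reported if and only if $(AB)[c,s]>0$.
\end{proof}

\subsection{A Faster Algorithm for EDSI}

\begin{theorem}\label{thm:main}
Let $\gamma$ be feasible, for instance $\gamma=1-2/\omega$ or $\gamma=0.094$, and let
$\delta=(\omega-2)/(\omega-1)$. We can solve EDSI, and report a common string if one
exists, in each of the times
\[\ctO\big(N_1n_2(N_2/n_2)^\gamma+N_2n_1(N_1/n_1)^\gamma\big)
\qquad\text{and}\qquad
\ctO\big(N_1n_2(m_2/n_2)^\delta+N_2n_1(m_1/n_1)^\delta\big).\]
Combinatorial algorithms attain these bounds with $\gamma=1/3$ and $\delta=1/2$.
\end{theorem}
\begin{proof}
We evaluate Lemma~\ref{lem:rec} for all pairs $(i,j)$ in lexicographic order. By
Theorem~\ref{thm:AP}(a), one pair costs
$\ctO(N_{1,i}N_{2,j}^\gamma+N_{2,j}N_{1,i}^\gamma)$. Concavity gives
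$\sum_jN_{2,j}^\gamma\le n_2(N_2/n_2)^\gamma$, and likewise for $T_1$. This proves the
first bound. By Theorem~\ref{thm:AP}(b), one pair also costs
$\ctO(N_{1,i}|T_2[j]|^\delta+N_{2,j}|T_1[i]|^\delta)$, and the second bound follows in the
same way.

To report a common string, we store all the sets and trace the recurrence back from a pair
$(S,|S|)\in X_{n_1,n_2}$, collecting the matched fragments. Each step decreases $i+j$. It
finds a predecessor in $\ctO(N_{1,i}+N_{2,j})$ time, by trying every string of the
relevant segment for an extension and by comparing names for an overlap.
\end{proof}

To compare this with~\cite{GMP}, put $a=N_1/n_1$ and $b=N_2/n_2$. Up to polylogarithmic
factors, the first bound is
\[n_1n_2(ab^\gamma+ba^\gamma)\le n_1n_2(a^{1+\gamma}+b^{1+\gamma})
\le N_1^{1+\gamma}n_2+N_2^{1+\gamma}n_1.\]

\section{EDSI: An Optimal Combinatorial Algorithm}\label{sec:comb}

If $n_1\le N_2$ and $n_2\le N_1$, then Theorem~\ref{thm:main} with $\gamma=1/3$ already
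runs in $\ctO(\Phi)$ time. When $n_1$ is much larger than $N_2$, even writing down all the
sets $Y_{i,j}$ can be too slow. In that case, however, the answer can be YES only if most
segments of $T_1$ contain $\varepsilon$. Along a stretch of such segments the sets
$Y_{i,j}$ only grow, so it suffices to know when each element first appears. This leads to
the following problem.

\defproblem{Ordered Active Prefixes (OAP)}{A string $P$ of length $M\ge1$, a function
$f_0:[0,M]\to\mathbb Z\cup\{\infty\}$, and a list of pairs $(S,i)$, each consisting of a
nonempty string and an integer. The lengths of the strings, summed over all pairs, total
at most $N$, where $N\ge1$.}{The function $f$ defined, for $y=0,\ldots,M$, as follows:
$f(y)$ is the minimum of $f_0(y)$ and of all $i$ for which there is a pair $(S,i)$ such
that $S$ occurs at cut $x=y-|S|$ and $f(x)<i$.}

We use the bucketing technique known from less-than matching~\cite{AF}.

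\begin{lemma}\label{lem:bucket}
Let $e,\kappa\ge1$. Given an array $F[0\dd e]$ and $\kappa$ pairs $(s,i)$ with
$s\in[0,e]$, we can compute
\[H[y]=\min\{i:(s,i)\text{ is a pair},\ y-s\in[0,e],\ F[y-s]<i\}\]
for all $y\in[0,2e]$ in $\ctO(e\sqrt\kappa+\kappa)$ time, where $\min\emptyset=\infty$.
\end{lemma}
\begin{proof}
Sort the pairs by $i$ and cut the list into $\cO(\sqrt\kappa)$ buckets of size
$\cO(\sqrt\kappa)$. A pair is \emph{usable} from $h$ if $F[h]<i$. The pairs usable from
$h$ form a suffix of the list, so they consist of whole buckets and at most one partial
bucket. We try the pairs of the partial bucket directly, for every $h$.

For each bucket, we convolve the indicator vector of its shifts $s$ with the indicator
vector of the indices $h$ from which the whole bucket is usable. This reveals the targets
$y$ that the bucket hits. For each $y$, we then test all pairs of the first bucket that
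hits $y$. That bucket contains a valid pair for $y$, and no later bucket contains a
smaller $i$. In total we perform $\cO(\sqrt\kappa)$ convolutions of length $\cO(e)$ and
$\cO(e\sqrt\kappa)$ tests.
\end{proof}

\begin{lemma}\label{lem:OAP}
OAP can be solved combinatorially in $\ctO(N+MN^{1/3})$ time.
\end{lemma}
\begin{proof}
Discard the pairs whose string does not occur in $P$. We keep tentative values, initially
$f_0$, and sweep the cuts from left to right. To \emph{relax} a pair $(S,i)$ from $x$
means the following: if $S$ occurs at $x$ and $f(x)<i$, replace the value at $x+|S|$ by
its minimum with $i$. We will relax every pair from every cut $x$ after the sweep reaches
$x$ and before it reaches $x+|S|$. By induction, each value is then final when the sweep
reaches it.

The strings shorter than $6N^{1/3}$ are stored in a trie, each with the sorted list of its
integers. At cut $x$ we descend in the trie along $P(x\dd M]$. For each stored string that
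we meet, binary search gives its least integer above $f(x)$. This takes $\ctO(N^{1/3})$
time per cut.

The other strings fall into length classes $[3\tau,6\tau)$, where $\tau>N^{1/3}$ is a
power of two. Each class has at most $N/\tau\le N^{2/3}$ pairs. We apply
Lemma~\ref{lem:windows} to the distinct strings of the class, and we divide the cuts into
blocks of $\tau$ consecutive cuts. When the sweep reaches the last cut of a block, we
relax all pairs of the class from all cuts of the block. This is early enough, because
$|S|\ge3\tau$.

To do so, we consider every window $(u,v,c)$ that meets the block. Let $p$ be the modulus
of its group. The pairs of the group are partitioned in advance into at most $p^2$
nonempty lists according to $(r_S,r'_S)$. For the list with residues $(r,r')$, set
$F[h]=f(c+hp+r)$ if this cut lies in both the block and $[u,v]$, and $F[h]=\infty$
otherwise. Apply Lemma~\ref{lem:bucket} to $F$ and the pairs $(s_S,i)$. Then replace the
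value at each cut $c+yp+r'\in[u,v]$ by its minimum with $H[y]$. By~\eqref{eq:move}, this
performs exactly the required relaxations.

Let $\kappa_1,\kappa_2,\ldots$ be the sizes of the lists. By the Cauchy--Schwarz
inequality, $\sum_l\sqrt{\kappa_l}\le p\,(\sum_l\kappa_l)^{1/2}\le pN^{1/3}$. One window
and one block therefore cost
\[\ctO(epN^{1/3}+N^{2/3})=\ctO(\tau N^{1/3}),\]
since $ep=\cO(\tau)$ and $\tau>N^{1/3}$. There are $\ctO(M/\tau)$ windows, and each meets
$\cO(1)$ blocks. Thus each class costs $\ctO(MN^{1/3})$, in addition to $\ctO(M+N)$ for
preprocessing.
\end{proof}

\begin{theorem}\label{thm:comb}
EDSI can be solved by a combinatorial algorithm in time
\[\ctO\big(N_1N_2^{1/3}\min(n_2,N_1)^{2/3}+N_2N_1^{1/3}\min(n_1,N_2)^{2/3}\big).\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and symmetry, we may assume that $n_1>N_2$. Then $n_2<N_1$. If
more than $N_2$ segments of $T_1$ lack $\varepsilon$, every string of $\cL(T_1)$ is longer
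than every string of $\cL(T_2)$, and we answer NO. Otherwise $T_1$ splits into at most
$2N_2+1$ \emph{pieces}. Each piece is either one segment without $\varepsilon$ or a
maximal stretch of segments that contain $\varepsilon$.

Consider a piece $T_1[s+1]\cdots T_1[s']$ of size $a$ and a segment $T_2[j]$ of size $b$.
Given $Y_{s,j}$ and the sets $X_{i,j-1}$ for $i\in(s,s']$, we show how to compute
$Y_{s',j}$ and the sets $X_{i,j}$ for $i\in(s,s']$ in $\ctO(ab^{1/3}+ba^{1/3})$ time. For
a single segment, this is one step of Theorem~\ref{thm:main}. So let the piece be a
stretch.

Encode $T_2[j]$ as a string $P$, as in Section~\ref{sec:dp}. Set $f_0(y)=s$ for
$y\in Y_{s,j}$. For any other cut $y$, let $f_0(y)$ be the least $i\in(s,s']$ with
$y\in\ov(X_{i,j-1},T_2[j])$, or $\infty$ if there is none. We find these values in
$\ctO(a+b)$ time by recording the least $i$ for each suffix name. Now solve OAP with the
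pairs $(S,i)$ for $i\in(s,s']$ and $S\in T_1[i]\setminus\{\varepsilon\}$. This takes
$\ctO(a+ba^{1/3})$ time. Since $\varepsilon\in T_1[i]$, Lemma~\ref{lem:rec} reads
\[Y_{i,j}=Y_{i-1,j}\cup\ext(Y_{i-1,j},T_1[i]\setminus\{\varepsilon\})
\cup\ov(X_{i,j-1},T_2[j]).\]
Induction on $i$ gives $Y_{i,j}=\{y:f(y)\le i\}$ for all $i\in[s,s']$. In particular, we
obtain $Y_{s',j}$.

Next, record for each name the least value of $f$ over the cuts $(R,y)$ whose suffix
$R(y\dd|R|]$ has that name. A pair $(S,x)\in\Cuts(T_1[i])$ belongs to
$\ov(Y_{i-1,j},T_1[i])$ if and only if a value less than $i$ is recorded for the name of
$S(0\dd x]$. This yields all these overlaps in $\ctO(a+b)$ time. The extensions
$\ext(X_{i,j-1},T_2[j])$ all use the same dictionary. One AP instance on the concatenation
of all strings of the piece computes them together, in $\ctO(b+ab^{1/3})$ time by
Theorem~\ref{thm:AP}(b) with $\omega=3$. Lemma~\ref{lem:rec} now gives the sets $X_{i,j}$.

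We process the pieces in order, and for each piece we go through $j=1,\ldots,n_2$. By
concavity, the total time is
$\ctO\big(N_1N_2^{1/3}n_2^{2/3}+N_2N_1^{1/3}(2N_2+1)^{2/3}\big)=\ctO(\Phi)$.
\end{proof}

The function $\Phi$ is nondecreasing in all four parameters. Hence Theorems~\ref{thm:lb}
and~\ref{thm:comb} have the same exponent in every regime.

\section{Elastic-Degenerate String Matching}\label{sec:edsm}

In \textsc{ED String Matching} (EDSM) we are given a pattern $P$ of length $M$ and an ED
text $T$ of length $n$ and size $N$. We must report the segments in which an occurrence of
$P$ ends. The on-line framework of~\cite{Grossi}, as used in~\cite{BGPPR}, processes
$T[i]$ with one AP instance on $P$ and $\cS=T[i]$, plus $\ctO(M+\|T[i]\|)$ further time.
Theorem~\ref{thm:AP}(b) and concavity thus give the following.

\begin{corollary}
EDSM can be solved on-line in $\ctO\big(N+nM\min(M^{\omega/2-1},(N/n)^{1-2/\omega})\big)$
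time, and in particular in $\ctO(nM^{\omega/2}+N)$ time.
\end{corollary}

For every $\omega>2$, this improves the bound $\ctO(nM^{\omega-1}+N)$
of~\cite[Theorem~2]{BGPPR}. With the bound of~\cite{OpenAI}, the exponent of $M$ drops
from $5/4+\epsilon$ to $9/8+\epsilon$. We have not tried to remove the polylogarithmic
factor on $N$.

\section{Open Questions}\label{sec:open}

Three questions are left unresolved.
\begin{itemize}
\item What is the exponent of EDSI with bounded lengths for unrestricted algorithms? By
Theorem~\ref{thm:main}, it is at most $(2+4\sqrt2)/7<1.094$. By Theorem~\ref{thm:red}, an
exponent below $25/24\approx1.042$ would beat the $D^{25/8+o(1)}$ bound for $4$-Clique
that follows from~\cite{EG,Uzn}. Proposition~\ref{prop:converse} shows that progress
through AP requires faster sparse--dense Boolean products.
\item Can the exponent $4/3$ in Corollary~\ref{cor:four} be derived from the BMM
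conjecture alone?
\item What is the optimal combinatorial running time when the cardinalities $m_1,m_2$ are
prescribed as well? Our bounds are tight in all regimes of $n_1,n_2,N_1,N_2$, but we have
not classified all regimes of the six parameters.
\end{itemize}

\end{document}
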